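\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\gl}{{\mathfrak{gl}}}
\newcommand{\g}{{\mathfrak{g}}}
\newcommand{\h}{{\mathfrak{h}}}
\newcommand{\fs}{{\mathfrak{s}}}
\newcommand{\LL}{{\mathfrak{L}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Bockstein Closed Quadratic Maps and Solvable Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
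A central extension $0\to V\to G\to W\to 0$ with $V$ and $W$ elementary abelian $2$-groups is determined by a quadratic map $Q:W\to V$. Pakianathan and Yal\c c\i n characterized the Bockstein closed extensions by an identity involving an auxiliary bilinear map. We show that, when the components of the extension class form a regular sequence, $Q$ is Bockstein closed if and only if it is a restriction of the map $A\mapsto A+A^2$ on a solvable Lie algebra of matrices. The regularity hypothesis cannot be dropped.

We deduce that the group of a Bockstein closed $2$-power exact extension has a normal series with factors $(\ZZ/4)^k$, and we settle the questions of Pakianathan and Yal\c c\i n on triangulability and nilpotency. The main step is a solvability criterion for restricted Lie algebras. It implies, in every characteristic, that a finite restricted Lie algebra without nonzero toral elements is solvable.
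\end{abstract}

\section{Introduction}
\label{sect:intro}

Consider a central extension
$$E:0\to V\to G\to W\to 0$$
in which $V$ and $W$ are elementary abelian $p$-groups. The components $q_1,\dots,q_n$ of its class $q\in H^2(W,V)$ generate an ideal of $H^*(W,\FF_p)$, and $E$ is called Bockstein closed if the Bockstein $\beta$ preserves this ideal. For odd $p$ and bijective $p$-power map, Browder and Pakianathan \cite{BP} identified this condition with the Jacobi identity, so that such extensions correspond to arbitrary Lie algebras over $\FF_p$.

For $p=2$, squaring gives a quadratic map $Q:W\to V$ with associated bilinear map $B$. The main theorem of Pakianathan and Yal\c c\i n \cite[Theorem 1.1]{PY1} says that $Q$ is Bockstein closed exactly when some bilinear map $P:V\times W\to V$ satisfies
\begin{equation}
\label{eqn:P}
P(Q(x),y)=B(x,y)+P(B(x,y),x)\qquad (x,y\in W).
\end{equation}
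When $V=W$ and $P=B$, they show that $Q$ comes from a restricted Lie algebra, and hence from the map $A\mapsto A+A^2$ on matrices. Their sequel \cite{PY2} develops representations and cohomology of quadratic maps. It notes the lack of a direct link with Lie algebras in general, and poses the problem of finding a Poincar\'e--Birkhoff--Witt theorem.

Call $Q$ {\bf regular} if $q_1,\dots,q_n$ is a regular sequence. This covers the Bockstein closed $2$-power exact extensions, whose cohomology is computed in \cite{PY2}. For regular maps we replace the identity (\ref{eqn:P}) by a structure theorem.

\begin{thm}
\label{thm:main}
For a regular quadratic map $Q:W\to V$, the following are equivalent:\\
(i) $Q$ is Bockstein closed.\\
(ii) There are a solvable Lie subalgebra $\g\subseteq\gl_N(\FF_2)$, closed under squaring, and injective linear maps $\rho:W\to\g$ and $\xi:V\to\g$ with
$$\xi(Q(w))=\rho(w)+\rho(w)^2\qquad (w\in W).$$
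In this case (\ref{eqn:P}) has exactly one solution, given by $\xi P(v,w)=[\xi(v),\rho(w)]$. Moreover $\xi(V)$ is a subalgebra of $\g$, and the resulting Lie algebra structure on $V$ depends only on $Q$.
\end{thm}

The substantial assertion here is solvability, which has no counterpart for odd primes. It cannot be strengthened: every finite solvable Lie algebra over $\FF_2$ embeds in such a $V$ (Proposition~\ref{pro:everysolvable}). Without regularity there may be no matrix realization at all (Example~\ref{ex:noninduced}).

Our second result concerns the group $G$.

\begin{thm}
\label{thm:tower}
Let $E$ be a Bockstein closed $2$-power exact extension. Then $G$ has a series of normal subgroups in which every factor has the form $(\ZZ/4)^k$. In suitable bases of $W$ and $V$,
$$q_i=x_i^2+\sum_{j<i}x_j\ell_{ij}\qquad(1\le i\le n),$$
where the $\ell_{ij}$ are linear forms.
\end{thm}

When each $q_i$ is a product of linear forms, this amounts to the triangularity lemma for matrices with all principal minors $1$ that is used in the theory of Bott towers (see Masuda and Panov \cite{MP}).

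Both theorems rest on the next one. Recall that a split torus is an abelian restricted Lie algebra over $\FF_p$ on which $x^{[p]}=x$.

\begin{thm}
\label{thm:solvable}
Let $\g$ be a finite dimensional restricted Lie algebra over $\FF_p$. Let $s(\g)$ and $c(\g)$ be the largest dimensions of a split torus which is a subalgebra, respectively a quotient, of $\g$. Then $\g$ is solvable in each of the following cases:\\
(i) $s(\g)=0$, that is, $x^{[p]}=x$ only for $x=0$.\\
(ii) $p=2$ and $s(\g)=c(\g)$.
\end{thm}

By restriction of scalars, (i) holds over every finite field. A solvability criterion in terms of toral stabilizers was given by Chang \cite{Chang}, over algebraically closed fields of characteristic $p>3$ and by means of the classification of simple Lie algebras of toral rank two. Our proof uses no classification results.

Two questions are left open in \cite[Sections 8 and 9]{PY1}: is every Bockstein closed $2$-power exact extension triangulable, and is every $2$-power exact restricted Lie algebra nilpotent? Both answers are negative (Examples~\ref{ex:nontriang} and~\ref{ex:nonnilp}). Theorems~\ref{thm:tower} and~\ref{thm:solvable}(i) say what is true instead.

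In Section~\ref{sect:regular} we attach a Lie algebra to a regular Bockstein closed map and prove a Poincar\'e--Birkhoff--Witt theorem. Section~\ref{sect:tori} contains the results on tori that are needed in Section~\ref{sect:solvability}, where we prove Theorems~\ref{thm:solvable} and~\ref{thm:main}. In Section~\ref{sect:triang} we characterize triangulability, and in Section~\ref{sect:exact} we prove Theorem~\ref{thm:tower}. We do not decide whether Theorem~\ref{thm:solvable}(ii) holds for odd $p$.

\section{Preliminaries and Definitions}
\label{sect:prelim}

Vector spaces and Lie algebras are finite dimensional, except for enveloping algebras and their modules. Let $Q:W\to V$ be a quadratic map over $\FF_2$, and let $B(x,y)=Q(x+y)+Q(x)+Q(y)$. Fix bases $w_1,\dots,w_m$ of $W$ and $v_1,\dots,v_n$ of $V$. We regard the components $q_i$ of $Q$ as quadratic forms in $H^*(W,\FF_2)=\FF_2[x_1,\dots,x_m]$, on which $\beta$ is the derivation with $\beta(x_i)=x_i^2$.

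The map $Q$ is {\bf effective} if it vanishes only at $0$. It is {\bf $2$-power exact} if in addition $m=n$ and $Q(W)$ spans $V$. We use the following results, which are Theorem 3.6 and its proof, Lemma 5.8, and Proposition 7.8 of \cite{PY1}. The last is credited there to Serre, Quillen and Carlsson.

\begin{pro}
\label{pro:known}
(i) $Q$ is Bockstein closed if and only if (\ref{eqn:P}) has a solution. The solutions correspond, by $L(w)v=P(v,w)$, to the matrices $L$ of linear forms with $\beta(q)=Lq$.\\
(ii) If a quadratic form $f$ satisfies $\beta(f)=\chi f$ with $\chi$ linear, then $f=u(u+\chi)$ for some linear form $u$.\\
(iii) If $Q$ is Bockstein closed and effective, then $m\le n$. If also $m=n$, then $Q$ is regular.
\end{pro}

If $Q$ is regular, then $Q(W)$ spans $V$ and the $q_i$ are algebraically independent. Exactness of the Koszul complex describes the relations $\sum f_iq_i=0$. If the $f_i$ are linear, they vanish. If they are quadratic, then $f_i=\sum_j a_{ij}q_j$ for an alternating scalar matrix $(a_{ij})$.

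Now let $\g$ be a restricted Lie algebra over $\FF_p$, and put $\wp(x)=x^{[p]}-x$. An element $x$ is {\bf toral} if $\wp(x)=0$. We write $x_s$ for the semisimple part of $x$, which is an iterated $p$-th power of $x$. A {\bf torus} is an abelian restricted subalgebra of semisimple elements. A subalgebra is {\bf nil} if its elements are $[p]$-nilpotent. The following standard facts will be used freely; see \cite{Jac,SF}.

\begin{itemize}
\item The restricted subalgebra $\la J\ra$ generated by a subalgebra $J$ is spanned by the iterated $p$-th powers of elements of $J$. It has the same derived algebra as $J$, and is nilpotent if $J$ is. If $J$ is an ideal, then $[\la J\ra,\g]\subseteq J$.
\item A torus $T$ acts semisimply on restricted modules, so $\g=C_\g(T)\oplus[T,\g]$. If $T$ is maximal, then $x_s\in T$ for $x\in C_\g(T)$. Hence surjections carry maximal tori onto maximal tori, and each torus of a quotient is the image of a torus.
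\item In any Lie algebra $\g$, the Fitting component $\bigcap_k(\ad x)^k\g$ generates a subalgebra which is an ideal. We denote this ideal by $\g^x$.
\end{itemize}

\section{Regular Bockstein Closed Extensions}
\label{sect:regular}

Following \cite{PY2}, a {\bf representation} of $Q$ in an associative $\FF_2$-algebra $\mathcal A$ is a pair of linear maps $\rho:W\to\mathcal A$, $\xi:V\to\mathcal A$ with $\xi Q(w)=\rho(w)+\rho(w)^2$. Polarizing gives $\xi B(x,y)=[\rho(x),\rho(y)]$, and therefore
\begin{equation}
\label{eqn:rep}
[\xi Q(x),\rho(y)]=\xi B(x,y)+[\xi B(x,y),\rho(x)].
\end{equation}

\begin{lem}
\label{lem:easy}
A quadratic map having a representation with $\xi$ injective is Bockstein closed.
\end{lem}

\begin{proof}
Let $\pi$ be a linear left inverse of $\xi$. By (\ref{eqn:rep}), the map $P(v,w)=\pi[\xi(v),\rho(w)]$ satisfies (\ref{eqn:P}).
\end{proof}

In the rest of this section $Q$ is regular and Bockstein closed.

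\begin{lem}
\label{lem:syzygy}
Let $\delta$ be a bilinear map from $V\times W$ to an $\FF_2$-vector space, with $\delta(Q(x),y)=\delta(B(x,y),x)$ for all $x,y\in W$. Then $\delta=0$. In particular, $P$ and $L$ are unique.
\end{lem}

\begin{proof}
Polarization in $x$ shows that the cyclic sum of $\delta(B(x,y),z)$ vanishes. In the cubic $\sum_{r,j}\delta(v_r,w_j)x_jq_r$, the coefficient of $x_ix_jx_k$ for distinct indices is such a sum. The coefficient of $x_i^2x_j$, including the case $i=j$, is $\delta(Q(w_i),w_j)+\delta(B(w_i,w_j),w_i)=0$. So the cubic is a relation among the $q_r$ with linear coefficients, and these must vanish.
\end{proof}

\begin{pro}
\label{pro:Lie}
The space $\LL=W\oplus V$ has a unique Lie bracket such that $[x,y]=B(x,y)$ and $[v,x]=P(v,x)$ for $x,y\in W$, $v\in V$, and
\begin{equation}
\label{eqn:ad}
\ad Q(w)=\ad w+(\ad w)^2\qquad(w\in W).
\end{equation}
We have $[\LL,\LL]\subseteq V$. For every representation of $Q$, the map $\rho\oplus\xi$ is a Lie algebra homomorphism on $\LL$.
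\end{pro}

\begin{proof}
Uniqueness holds because $Q(W)$ spans $V$. From $\beta^2(q)=0$ we get $(\beta(L)+L^2)q=0$. Thus the $(k,i)$ entry of $\beta(L)+L^2$ is $\sum_j a^k_{ij}q_j$, where each matrix $a^k$ is alternating. Put $[v_j,v_i]=\sum_k a^k_{ij}v_k$, so that
\begin{equation}
\label{eqn:curv}
\beta(L)+L^2=\sum_j q_j\,(\ad v_j)|_V .
\end{equation}
Together with $B$ and $P$, this defines an alternating bracket on $\LL$ with values in $V$. Equation (\ref{eqn:ad}) holds on $W$ by (\ref{eqn:P}), and on $V$ by evaluating (\ref{eqn:curv}) at $w$.

Let $\sigma=\rho\oplus\xi$ be a representation. By (\ref{eqn:P}) and (\ref{eqn:rep}), Lemma~\ref{lem:syzygy} applies to $\delta(v,w)=[\xi(v),\rho(w)]+\xi P(v,w)$. Hence $[\sigma w,\sigma z]=\sigma[w,z]$ for $w\in W$, $z\in\LL$. It follows that
$$[\sigma Q(w),\sigma z]=\sigma\bigl([w,z]+[w,[w,z]]\bigr)=\sigma[Q(w),z],$$
so $\sigma$ preserves all brackets. By (\ref{eqn:ad}) we may take $\sigma=\ad$, which gives the Jacobi identity.
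\end{proof}

Let $U(Q)$ be the quotient of the enveloping algebra $U(\LL)$ by the relations $w^2+w=Q(w)$. By Proposition~\ref{pro:Lie}, it is universal for representations of $Q$. The next proof follows Jacobson's proof of the Ado--Iwasawa theorem \cite[Chapter VI]{Jac}.

\begin{pro}
\label{pro:PBW}
The algebra $U(Q)$ is a free right $U(V)$-module on the monomials $w_1^{e_1}\cdots w_m^{e_m}$ with $e_i\in\{0,1\}$. It is a finite module over a central polynomial subalgebra, and it has a finite dimensional quotient into which $\LL$ injects.
\end{pro}

\begin{proof}
The element $z(w)=w^2+w+Q(w)$ of $U(\LL)$ is additive in $w$, and is central by (\ref{eqn:ad}). For each $j$, the operators $(\ad v_j)^{2^i}$, $i\ge1$, are linearly dependent. So there is a central element $y_j\in U(\LL)$ which is a monic polynomial in $v_j$ of some degree $d_j\ge2$. Passing to the associated graded algebra, we see that $U(\LL)$ is free over the polynomial ring on the $z(w_i)$ and the $y_j$, with basis
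$$w_1^{e_1}\cdots w_m^{e_m}v_1^{a_1}\cdots v_n^{a_n}\qquad(e_i\le1,\ a_j<d_j).$$
Factoring out the $z(w_i)$ gives the first two claims. Factoring out the $y_j$ as well gives the third.
\end{proof}

\section{Tori in Solvable Restricted Lie Algebras}
\label{sect:tori}

In this section restricted Lie algebras are over $\FF_p$, for any prime $p$. A {\bf character} of $\g$ is a restricted homomorphism to the split torus $\FF_p$. If $N(\g)$ is the intersection of the kernels of all characters, then $\g/N(\g)$ is a split torus of dimension $c(\g)$.

\begin{defn}
We call $\g$ {\bf balanced} if $s(\g)=c(\g)$. A {\bf supplement} in $\g$ is a restricted subalgebra $\h$ with $\h+N(\g)=\g$.
\end{defn}

\begin{lem}
\label{lem:balanced}
(i) Every maximal torus is a supplement, and $s(\g)\ge c(\g)$.\\
(ii) If $\g$ is balanced, then every supplement is balanced, and its characters extend to $\g$.\\
(iii) Quotients of a balanced algebra are balanced.
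\end{lem}

\begin{proof}
Let $T$ be a maximal torus. It is a supplement because $\g=C_\g(T)+[T,\g]$ and $x\equiv x_s$ modulo $N(\g)$. As $\wp$ is linear on $T$,
$$s(T)=\dim\ker(\wp|_T)=\dim T/\wp(T)=c(T)\ge c(\g).$$
This proves (i). It also shows that $\g$ is balanced if and only if all characters of all maximal tori extend to $\g$. For (ii), restriction of characters to a supplement $\h$ is injective, and $c(\g)\le c(\h)\le s(\h)\le s(\g)$.

For (iii), a maximal torus of $\g/I$ is the image of a maximal torus $T$ of $\g$. A character of $T$ vanishing on $T\cap I$ extends to $\g$. The extension vanishes on $I=C_I(T)+[T,I]$, since $x_s\in T\cap I$ for $x\in C_I(T)$.
\end{proof}

The next two lemmas move tori by an elementary form of the switching introduced by Winter \cite{Winter}.

\begin{lem}
\label{lem:position}
Let $\h_0$ be a restricted subalgebra of a solvable restricted Lie algebra $\h$. Then $\h$ has a maximal torus $T$ with $[T\cap\h_0,\h]\subseteq\h_0$.
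\end{lem}

\begin{proof}
We use induction on $\dim\h$. A minimal nonzero restricted ideal $U$ is abelian, and $U^{[p]}$ is central. So either $U$ is central or $U^{[p]}=0$. Choose a maximal torus $\overline T$ of $\h/U$ that satisfies the lemma for the image $\overline\h_0$ of $\h_0$. Lift $\overline T\cap\overline\h_0$ to a torus $T_0\subseteq\h_0$, and enlarge $T_0$ to a maximal torus $T_1$ of the preimage of $\overline T$. Then $T_1$ maps onto $\overline T$ and is maximal in $\h$.

If $T$ is any torus mapping onto $\overline T$ and $y\in T\cap\h_0$, then
$$[y,\h]=[y,[y,\h]]\subseteq[y,\h_0+U].$$
So it is enough to arrange that $[y,U]\subseteq\h_0$. When $U$ is central, take $T=T_1$.

Suppose $U^{[p]}=0$. Then $T_1\cap U=0$ and $T_1\cap(\h_0+U)=T_0$. The torus $T_0$ acts on $U/(U\cap\h_0)$ through a product of fields. So we can choose $u\in U$ whose class has the same annihilator in $T_0$ as this whole module. By Jacobson's formula, $x\mapsto x+[x,u]$ is a restricted automorphism of $\h$. Let $T$ be the image of $T_1$. If $y=t+[t,u]\in\h_0$ with $t\in T_1$, then $t\in T_0$, and so $[t,u]\in\h_0$. Hence $[y,U]=[t,U]\subseteq\h_0$.
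\end{proof}

\begin{lem}
\label{lem:complement}
Let $Y\ne0$ be a vector space over a finite field $K\supseteq\FF_p$, and let $\h\subseteq\gl_K(Y)$ be a restricted $\FF_p$-subalgebra. Let $F$ be a restricted ideal of $\h$ such that:\\
(a) $F$ is a $K$-subspace containing the scalars $K$, and $x_s\in K$ for $x\in F$.\\
(b) $\h/F$ is a split torus.\\
(c) For each $x\in\h\setminus F$, the ideal $\h^x$ is not nil.\\
Then $\h=F\oplus A$ as a vector space, for some split torus $A$.
\end{lem}

\begin{proof}
We use induction on $\dim\h$, and may assume $\h\ne F$. Let $R$ be maximal among the nil restricted ideals of $\h$ that are $K$-subspaces of $F$. By (c), the nil algebra $F/(K+R)$ is nonzero, so its center $Z$ is nonzero. The last nonzero term of $Z\supseteq Z^{[p]}\supseteq\cdots$ is an $\h$-stable $K$-subspace, on which the split torus $\h/F$ acts diagonalizably. Lift a common eigenvector to a nilpotent element $f\in F$. Then $f^p\in R$ and
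$$[x,f]\equiv\chi(x)f+\mu(x)\pmod R\qquad(x\in\h),$$
where $\chi$ is a character of $\h/F$ and $\mu:\h\to K$ is $\FF_p$-linear. Maximality of $R$ gives $\mu\ne0$. Let $\Pi$ be the $\h$-module $(R+K+Kf)/R$. Note that (c) passes to restricted ideals $\h'$ of $\h$, since $(\h')^x=\h^x$ for $x\in\h'$.

Suppose $\chi=0$. The kernel $\h'$ of the action on $\Pi$ is a proper restricted ideal with nil quotient. Thus $\h=\h'+F$ by (b), and we apply induction to $\h'$ and $F\cap\h'$.

Suppose $\chi\ne0$. By induction, $\ker\chi=F\oplus A'$ with $A'$ a split torus. It acts nilpotently, and hence trivially, on $\Pi$. The elements with $\chi(x)=1$ span $\h$, so one of them has $\mu(x)\ne0$. Project $x$ and $f$ to $C_\h(A')$ along $[A',\h]$. This changes neither the action of $x$ on $\Pi$ nor the class of $f$ modulo $R$, so we may assume that both centralize $A'$. For $a\in K$, Jacobson's formula gives
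$$\wp(x+af)\equiv\wp(x)+a\mu(x)\pmod R.$$
Since $\wp(x)\in F$, condition (a) lets us choose $a$ so that this is nilpotent. Then $y=(x+af)_s$ is toral, centralizes $A'$, and has $\chi(y)=1$. Take $A=A'+\FF_py$.
\end{proof}

\begin{lem}
\label{lem:center}
Let $\h\subseteq\gl(Y)$ be a solvable restricted subalgebra acting irreducibly. Then its center $Z(\h)$ lies in the finite field $\End_\h(Y)$, and every nonzero restricted ideal contains a nonzero central element.
\end{lem}

\begin{proof}
The first claim follows from Schur's lemma and Wedderburn's theorem. A nonzero restricted ideal contains a nonzero abelian ideal $D$ of $\h$. The $p$-th powers of the elements of $D$ are central. If they were all zero, the vectors killed by $D$ would form a nonzero proper submodule.
\end{proof}

We come to the main result of this section.

\begin{pro}
\label{pro:scalar}
Let $\h\subseteq\gl(Y)$ be solvable, balanced and irreducible. Let $K$ be a subfield of $\End_\h(Y)$ containing $Z(\h)$. If $H$ is a $K$-subspace with $[\h,\h]\subseteq H\subseteq\h$, then $H\subseteq Z(\h)$.
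\end{pro}

\begin{proof}
Suppose $[\h,H]\ne0$. As $K$ is perfect, $\la[\h,H]\ra$ and $\la H\ra$ are $K$-subspaces. By Lemma~\ref{lem:center} they contain $K$. So $Z(\h)=K\subseteq N(\h)$.

Let $F$ be the largest ideal of $\h$ inside $\la H\ra$ that is nilpotent as a Lie algebra. By maximality, $F$ is restricted and is a $K$-subspace containing $K$. For $x\in F$ the operator $\ad x$ is nilpotent on $\h$, so $x_s\in K$. Also $C_H(F)\subseteq F$. Otherwise the last term $D$ of the derived series of $C_H(F)$ not contained in $F$ would satisfy $[D,[D,D]]=0$, contrary to the choice of $F$.

Take an irreducible $F$-submodule $Y_0$ of $Y$, and let $R_0$ be its annihilator in $F$. Apply Lemma~\ref{lem:position} to the restricted subalgebra
$$\h_0=\{x\in\h\mid[x,F]\subseteq R_0\}$$
to obtain a maximal torus $T$. We claim that $T\cap\h_0\subseteq K$. For $y\in T\cap\h_0$, the ideal $I=\FF_py+\h^y$ lies in $\h_0$. The ideal $[I,F]$ of $\h$ kills $Y_0$, so it is zero by irreducibility of $Y$. Thus $[y,F]=0$ and $[y,\h]\subseteq C_H(F)\subseteq F$. Hence $(\ad y)^2=0$, and the semisimple element $y$ is central.

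Put $T'=\{y\in T\mid\wp(y)\in K\}$ and $\h_1=F+T'$. Since $T/K$ maps onto $\h/N(\h)$, the split torus $\h_1/F\cong T'/K$ has dimension $s(T/K)\ge c(\h)$.

We check condition (c) of Lemma~\ref{lem:complement} for $\h_1$. Let $x\in y+F$ with $y\in T'\setminus K$, and suppose that $\h_1^x$ is nil. It lies in $F$, and so in $R_0$ by Engel's theorem. On each $\h_1$-composition factor of $F/\h_1^x$, the element $x$ acts nilpotently and $F$ acts trivially. So $y$ acts nilpotently, and hence trivially, on $F/\h_1^x$. This puts $y$ in $\h_0$, contradicting the claim.

Lemma~\ref{lem:complement} now gives a split torus $A$ with $\dim A\ge c(\h)$ and $A\cap F=0$. Adjoining $1\in K$ yields $s(\h)>c(\h)$, a contradiction.
\end{proof}

\section{Solvability of Balanced Lie Algebras}
\label{sect:solvability}

The proof of Theorem~\ref{thm:solvable} passes to a graded Lie algebra. The next proposition obtains a character from its top component.

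\begin{pro}
\label{pro:graded}
Let $S=\bigoplus_{i\in\ZZ}S_i$ be a nonzero graded Lie algebra over $\FF_p$, generated by $S_{-1}$ and $S_1$, with $[S,S]=S$. Let a solvable balanced algebra $M$ have a restricted action on $S$ by derivations of degree zero. If $J$ is an ideal of $M$ whose image in $\gl(S)$ is $\ad S_0$, then some character of $M$ is nonzero on $J$.
\end{pro}

\begin{proof}
Let $T$ be a maximal torus of $M$. By Lemma~\ref{lem:balanced} we may replace $M$ by $\la J\ra+T$, so that $[M,M]\subseteq J$. After passing to a quotient, we may also assume that $S$ has no nonzero proper graded $M$-stable ideal. The positive and negative parts $S_\pm$ are generated by $S_{\pm1}$.

Let $Y=S_d$ be the top nonzero component. If $Y'\subseteq S_i$ is nonzero, $M$-stable and centralized by $S_1$, then $U(S_-)Y'$ is a graded $M$-stable ideal with top component $Y'$. So $Y'=Y$. It follows that $Y$ is an irreducible $M$-module, that $S=U(S)Y$, and that
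\begin{equation}
\label{eqn:top}
x\in S_i,\quad i<d,\quad[S_1,x]=0\quad\Longrightarrow\quad x=0.
\end{equation}
Let $\h$ and $H$ be the images of $M$ and $J$ in $\gl(Y)$. If $H=0$, then $[S_1,[S_{-1},Y]]=0$. By (\ref{eqn:top}), $Y$ is then central, and so $S=Y$ is abelian. Therefore $H\ne0$.

Put $K=\End_M(Y)$. We claim that $KH=H$. Given $\varphi\in K$, define
$$\widehat\varphi\Bigl(\sum u_iy_i\Bigr)=\sum u_i\varphi(y_i)\qquad(u_i\in U(S),\ y_i\in Y).$$
To see that this is well defined, suppose that $\sum u_iy_i=0$, with all $u_i$ of the same degree $-j\le0$. If $u$ is a product of $j$ elements of $S_1$, then $uu_i$ acts on $Y$ as an element of $U(S_0)$, and so commutes with $\varphi$. Thus every such $u$ kills $\sum u_i\varphi(y_i)$, which is therefore zero by (\ref{eqn:top}). The map $\widehat\varphi$ has degree zero and commutes with $\ad S$. So for $x\in S_0$ and $y\in Y$ we have $\varphi[x,y]=[\widehat\varphi(x),y]$, which proves the claim.

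Proposition~\ref{pro:scalar} gives $H=K$. Then $\h$, being the sum of $K$ and the image of $T$, is abelian. Hence $\h=K$, and the trace $K\to\FF_p$ is the required character.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solvable}]
In both cases $\g$ is balanced, and by Lemma~\ref{lem:balanced} the hypothesis passes to supplements and quotients. Let $\g$ be a counterexample of least dimension. Its proper supplements and proper quotients are solvable. In particular it has no nonzero solvable ideal. If $I$ is a nonzero ideal and $T$ is a maximal torus, the supplement $\la I\ra+T$ is not solvable, so it equals $\g$. Hence
\begin{equation}
\label{eqn:ideals}
[\g,\g]\subseteq I\quad\text{and}\quad C_\g(I)=0\qquad\text{for every ideal }I\ne0.
\end{equation}
For the second assertion, note that otherwise $[\g,\g]$ would lie in the abelian ideal $I\cap C_\g(I)$.

\medskip
\noindent{\it Step 1. Let $M$ be a maximal restricted subalgebra which is a supplement. Then $M$ acts faithfully on each irreducible submodule of $\g/M$.}

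We use the Weisfeiler filtration (see \cite[Section 3.5]{Strade}). Let $\g_{(0)}=M$, let $\g_{(-1)}/M$ be the given submodule, and put
\begin{align*}
\g_{(-i-1)}&=\g_{(-i)}+[\g_{(-1)},\g_{(-i)}]&&(i\ge1),\\
\g_{(i+1)}&=\{x\in\g_{(i)}\mid[x,\g_{(-1)}]\subseteq\g_{(i)}\}&&(i\ge0).
\end{align*}
Then $[\g_{(i)},\g_{(j)}]\subseteq\g_{(i+j)}$. Let $\Gamma$ be the associated graded Lie algebra. The restricted algebra $\Gamma_0=M/\g_{(1)}$ acts faithfully and irreducibly on $\Gamma_{-1}$, and $\Gamma_1$ embeds in $\Hom(\Gamma_{-1},\Gamma_0)$.

Suppose $\g_{(1)}\ne0$. Then $\Gamma_1\ne0$, since otherwise the normalizer of $\g_{(1)}$ would properly contain $M$, making $\g_{(1)}$ a solvable ideal of $\g$. Let $S$ be the subalgebra generated by $\Gamma_{\pm1}$. Then $S_0=[\Gamma_1,\Gamma_{-1}]$ is a nonzero ideal of $\Gamma_0$. By Lemma~\ref{lem:center}, $\la S_0\ra$ contains a central element of $\Gamma_0$ which acts invertibly on $\Gamma_{-1}$, and hence on $\Gamma_1$. So $[S_0,\Gamma_{\pm1}]=\Gamma_{\pm1}$ and $[S,S]=S$. Proposition~\ref{pro:graded} gives a character of $M$ which is nonzero on $J=[\g_{(1)},\g_{(-1)}]$. But this character extends to $\g$, and $J\subseteq[\g,\g]$. This contradiction proves Step 1.

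Such an $M$ is nonzero, since $\g$ is not abelian. By Lemma~\ref{lem:center} and maximality we conclude:
\begin{equation}
\label{eqn:M}
Z(M)\text{ is a nonzero torus, and }C_\g(z)=M\text{ for }0\ne z\in Z(M).
\end{equation}

\medskip
\noindent{\it Step 2. The case $c(\g)=0$.}

Here every restricted subalgebra is a supplement. Suppose $x\ne0$ is nilpotent. Choose a maximal $M\supseteq C_\g(x)$ and $z$ as in (\ref{eqn:M}). Then $\ad x$ has a nonzero kernel on the $M$-module $[z,\g]$. This is impossible because $[z,\g]\cap M=0$. So all elements of $\g$ are semisimple.

We finish with a familiar Chevalley--Warning argument; for the comparison of dimensions in it, see also Premet \cite{Premet}. Let $M$ be any maximal restricted subalgebra. If $D/Z(M)$ is an abelian ideal of $M/Z(M)$, then $(\ad x)^3M=0$ for $x\in D$, and so $D=Z(M)$. Thus $M$ is a torus, and it is the centralizer of each of its nonzero elements.

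Choose $M$ of the largest dimension $d$. Over $k=\overline\FF_p$, the torus $M\otimes k$ has a toral basis. A combination $x$ of this basis with $\FF_p$-independent coefficients has $x,x^{[p]},\dots,x^{[p]^{d-1}}$ linearly independent. This independence holds on a dense open subset of $\g\otimes k$, and it implies the closed condition $\dim\ker\ad x\ge d$. That inequality therefore holds everywhere, so $\dim C_\g(x)=d$ for every nonzero $x\in\g$. The coefficient of $\lambda^d$ in $\det(\lambda-\ad x)$ is then a form on $\g$ with no nontrivial zero. Its degree $\dim\g-d$ is positive and less than $\dim\g$, contradicting the Chevalley--Warning theorem.

\medskip
\noindent{\it Step 3. The case $p=2$ and $c(\g)>0$.}

Take a toral element $t\ne0$, and let $\g=\g_0\oplus\g_1$ be the eigenspace decomposition of $\ad t$. Then $\g_1\ne0$, and $\g_0$ is a supplement because it contains a maximal torus. Choose a maximal $M\supseteq\g_0$ and $z$ as in (\ref{eqn:M}). The $M$-module $[z,\g]$ meets $\g_0$ trivially, so it lies in $\g_1$. Hence
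$$[M\cap\g_1,[z,\g]]\subseteq\g_0\cap[z,\g]=0.$$
Thus $M\cap\g_1$ centralizes $\g^z$, and $M=\g_0$ by (\ref{eqn:ideals}).

Let $H\subseteq M$ be the span of the elements $x^{[2]}$ with $x\in\g_1$. It contains $[\g_1,\g_1]$. Applying (\ref{eqn:ideals}) to the ideal $[\g_1,\g_1]\oplus\g_1$ gives $[M,M]\subseteq H$. We claim that, as operators on $\g_1$,
\begin{equation}
\label{eqn:scale}
(\ad z)^2\ad(x^{[2]})=\ad([z,x]^{[2]})\qquad(z\in Z(M),\ x\in\g_1).
\end{equation}
Over $\overline\FF_2$, decompose $\g_1$ into eigenspaces $E_\alpha$ of $\ad z$, and write $x=\sum x_\alpha$. Distinct eigenspaces commute, since $z$ centralizes $\g_0$. So $(\ad x)^2$ agrees with $(\ad x_\alpha)^2$ on $E_\alpha$, and both sides of (\ref{eqn:scale}) act there as $\alpha^2(\ad x_\alpha)^2$.

By Step 1, $M$ embeds in $\gl(Y)$ for an irreducible submodule $Y$ of $\g_1$. Let $K$ be the subfield of $\End_M(Y)$ generated by $Z(M)$. By (\ref{eqn:scale}), $H$ is a $K$-subspace. So $H\subseteq Z(M)$ by Proposition~\ref{pro:scalar}. If $x\in\g_1$ had $x^{[2]}\ne0$, then $x\in C_\g(x^{[2]})=\g_0$, which is absurd. Hence $H=0$, and $\g_1$ is a nonzero abelian ideal. This is the final contradiction.
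\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:easy} gives $(ii)\Rightarrow(i)$, and the last assertions follow from Lemma~\ref{lem:syzygy} and Proposition~\ref{pro:Lie}. Assume (i). By Proposition~\ref{pro:PBW}, we may regard $\LL$ as a subalgebra of some $\gl_N(\FF_2)$, with $Q(w)=\wp(w)$. Put $\g=\la\LL\ra$. It suffices to show that $\g$ is balanced.

Since $[\g,\g]\subseteq V$, the map $\wp:\g\to\g/V$ is linear. All characters of $\g$ vanish on $V$, which is spanned by $\wp(W)$. So the dual of the cokernel of this map is the space of characters, and its kernel $X$ has dimension $n+c(\g)$. The space $X$ contains $W$ and every split torus $A$. The forms $q_i$ vanish identically on $A\cap W$, so regularity gives $\dim(A\cap W)\le m-n$. Therefore
$$\dim A\le\dim X-m+\dim(A\cap W)\le c(\g),$$
and Theorem~\ref{thm:solvable}(ii) applies.
\end{proof}

\section{Triangulable Extensions}
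\label{sect:triang}

Let $Q$ be regular and Bockstein closed. By (\ref{eqn:ad}), the subspaces of $V$ stable under all $L(w)$ are the ideals of $\LL$ inside $V$. As in \cite{PY1}, $Q$ is {\bf triangulable} if the $L(w)$ are simultaneously triangulable over $\FF_2$.

\begin{lem}
\label{lem:diag}
If $V$ acts trivially on a subquotient of the $\LL$-module $V$, then $W$ acts diagonalizably on it.
\end{lem}

\begin{proof}
The operators $L(w)$ commute there because $[W,W]\subseteq V$. They are idempotent by (\ref{eqn:ad}).
\end{proof}

If $\ker\lambda$ is a stable hyperplane of $V$, and $W$ acts on the quotient by $\chi\in W^*$, then $\beta(\lambda q)=\chi\cdot\lambda q$. By Proposition~\ref{pro:known}(ii),
\begin{equation}
\label{eqn:factor}
\lambda q=u(u+\chi)\qquad\text{for some }u\in W^*.
\end{equation}
Applying Lemma~\ref{lem:diag} to $V/[V,V]$, which is nonzero by solvability when $V\ne0$, we obtain:

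\begin{cor}
A nonzero Bockstein closed ideal generated by a regular sequence of quadratic forms contains a product of two nonzero linear forms.
\end{cor}

Nilpotency of $\beta(L)+L^2$ is necessary for a matrix $L$ to be triangulable, but is not sufficient in general \cite[Section 6]{PY1}. For regular maps it is sufficient.

\begin{pro}
\label{pro:triang}
For a regular Bockstein closed map $Q$, the following are equivalent:\\
(i) $Q$ is triangulable.\\
(ii) The Lie algebra $V$ is nilpotent.\\
(iii) The matrix $\beta(L)+L^2$ is nilpotent.
\end{pro}

\begin{proof}
If $L$ is triangular, then $\beta(L)+L^2$ is strictly triangular. If (iii) holds, then (\ref{eqn:curv}) and the algebraic independence of the $q_j$ show that every $\ad v$ is nilpotent. So (ii) holds by Engel's theorem. Finally, (i) follows from (ii) by applying Lemma~\ref{lem:diag} to the lower central factors of $V$.
\end{proof}

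We end the section with three examples.

\begin{ex}
\label{ex:nontriang}
The class $q=(x^2,\ y^2+xz,\ z^2+xy+xz)$ is $2$-power exact, and $\beta(q)=Lq$ with
$$L=\begin{bmatrix}0&0&0\\ y&0&x\\ z&x&x\end{bmatrix}.$$
At $(x,y,z)=(1,0,0)$ the characteristic polynomial is $\lambda(\lambda^2+\lambda+1)$. So this Bockstein closed $2$-power exact extension is not triangulable. No example has $\dim V\le2$, by \cite[Proposition 8.7]{PY1}.
\end{ex}

\begin{ex}
\label{ex:nonnilp}
Let $\g$ consist of the matrices $\left[\begin{smallmatrix}a&b\\0&0\end{smallmatrix}\right]$ with $a,b\in\FF_8$ and $a$ of trace zero over $\FF_2$. It is a restricted Lie algebra of dimension $5$ over $\FF_2$, and it is not nilpotent. We have $\wp(a,b)=(a^2+a,(a+1)b)$. Since $1$ has trace $1$, this map is a bijection of $\g$. So $\g$ is $2$-power exact in the sense of \cite[Section 9]{PY1}, that is, its map $\wp$ is $2$-power exact.
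\end{ex}

\begin{ex}
\label{ex:noninduced}
Let $Q_1:W_1\to V_1$ be the map of Example~\ref{ex:nontriang}. By Proposition~\ref{pro:triang}, $[V_1,V_1]\ne0$. Define
$$Q:W_1\oplus V_1\to V_1\oplus(W_1\otimes V_1),\qquad Q(w,u)=(Q_1(w)+u,\ w\otimes u).$$
With coordinates $x_j$ for $w$ and $y_k$ for $u$, the components are $q_i+y_i^2$ and $x_jy_k$. The products $x_jy_k$ generate a Bockstein closed ideal, modulo which $\beta(q_i+y_i^2)\equiv\sum_jL_{ij}(q_j+y_j^2)$. So $Q$ is Bockstein closed. It is also effective, and its values span the target.

Any representation of $Q$ restricts to representations of $Q_1$ and of the identity map of $V_1$. By the first, $\xi|_{V_1}$ is a Lie algebra homomorphism. By the second, its image is commutative. Hence $\xi$ is never injective. Thus Theorem~\ref{thm:main} fails without regularity, and $V$ need not embed in the universal algebra of a Bockstein closed map.
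\end{ex}

\section{Bockstein Closed $2$-Power Exact Extensions}
\label{sect:exact}

In this section $Q:W\to V$ is Bockstein closed and $2$-power exact. Restrictions of $Q$ are Bockstein closed and effective. So for subspaces $W_1$ and $V_1$, Proposition~\ref{pro:known}(iii) gives
\begin{equation}
\label{eqn:dim}
Q(W_1)\subseteq V_1\quad\Longrightarrow\quad\dim W_1\le\dim V_1 .
\end{equation}

\begin{defn}
A {\bf subextension} is a pair $(W_1,V_1)$ with $Q(W_1)\subseteq V_1$ and $\dim W_1=\dim V_1$. It is {\bf normal} if $W_1\oplus V_1$ is an ideal of $\LL$.
\end{defn}

A subextension is again Bockstein closed and $2$-power exact. Applying Proposition~\ref{pro:Lie} to its representation in $U(Q)$ shows that its Lie algebra is the subalgebra $W_1\oplus V_1$ of $\LL$. If it is normal, then $Q$ induces a map $W/W_1\to V/V_1$. This map is Bockstein closed because $P$ descends, and is effective by (\ref{eqn:dim}). So it is $2$-power exact.

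Write $B(W,W)$ for the span of the values of $B$. Modulo this space $Q$ is linear and onto. So $\bigl(Q^{-1}(B(W,W)),\,B(W,W)\bigr)$ is a subextension, which we call the {\bf derived subextension}. Iterating gives the derived series of $Q$. Note that $\lambda\in V^*$ kills $B(W,W)$ exactly when $\lambda q$ is a square.

\begin{lem}
\label{lem:derived}
We have $[\LL,\LL]=B(W,W)$, and all terms of the derived series of $Q$ are normal.
\end{lem}

\begin{proof}
If $\lambda$ kills $B(W,W)$, then $\lambda Lq=\beta(\lambda q)=0$, so $\lambda L=0$. Thus $[W,V]\subseteq B(W,W)$. Also $[V,V]\subseteq[W,V]$ by (\ref{eqn:ad}). This proves the first claim.

Let $(W_1,V_1)$ be normal, with Lie algebra $\LL_1$ and derived subextension $(W_2,V_2)$. Then $V_2=[\LL_1,\LL_1]$ is an ideal of $\LL$. For $w\in W_2$ and $z\in\LL$, we have $[w,z]=[Q(w),z]+[w,[w,z]]\in V_2$. So $(W_2,V_2)$ is normal.
\end{proof}

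Let $\cN$ be the set of $w\in W$ for which $\ad w$ is nilpotent on $\LL$. By (\ref{eqn:ad}),
\begin{equation}
\label{eqn:nil}
\ad w=\sum_{i\ge0}(\ad Q(w))^{2^i}\qquad(w\in\cN).
\end{equation}

\begin{lem}
\label{lem:nil}
The map $Q$ is injective on $\cN$. If $J\subseteq Q(\cN)$ is an ideal of $\LL$, then there is a normal subextension $(W_J,J)$.
\end{lem}

\begin{proof}
If $w,w'\in\cN$ have the same image, then $\ad w=\ad w'$ by (\ref{eqn:nil}). So $B(w,w')=0$ and $Q(w+w')=0$, giving $w=w'$. Let $W_J$ be the span of $\cN\cap Q^{-1}(J)$. By (\ref{eqn:nil}), $[W_J,\LL]\subseteq J$, and hence $Q(W_J)\subseteq J$. As $W_J$ has at least $|J|$ elements, (\ref{eqn:dim}) gives $\dim W_J=\dim J$.
\end{proof}

\begin{pro}
\label{pro:square}
If $V\ne0$, then $B(W,W)\ne V$.
\end{pro}

\begin{proof}
Take a counterexample with $n$ minimal. Then $n\ge2$. There is no nonzero proper normal subextension, since its quotient would be a smaller counterexample. The derived series of each proper subextension reaches zero.

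\medskip
\noindent{\it Step 1. Each stable hyperplane $V'=\ker\lambda$ of $V$ has a stable complement.}

By (\ref{eqn:factor}), $\lambda q=uv$, where $W$ acts on $V/V'$ by $\chi=u+v$. The forms $u,v,\chi$ are nonzero, because $\lambda q$ is not a square. Consider the derived series of the subextension $(\ker u,V')$, and let $(W_u,J_u)$ be its first term with $W_u\subseteq\cN$. This is not the initial term, since $\chi$ is nonzero on $\ker u$. Choose $a\notin\cN$ in the $W$-part of the preceding term. By Lemma~\ref{lem:derived},
\begin{equation}
\label{eqn:a}
(\ad a)^2V'\subseteq J_u .
\end{equation}
Also $J_u=Q(W_u)$, since $Q$ is injective on $W_u$. If $\chi(a)=0$, then the nonzero ideal $\LL^a$ lies in $J_u$, and Lemma~\ref{lem:nil} produces a nonzero proper normal subextension. Hence $\chi(a)=1$. In the same way we obtain $(W_v,J_v)$ and $b\in\ker v$ with $\chi(b)=1$ and $(\ad b)^2V'\subseteq J_v$.

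The space $J=J_u+J_v$ is stable under $V'$ and under $\ker u\cap\ker v$. It is stable under $\ad a=\ad Q(a)+(\ad a)^2$ by (\ref{eqn:a}), and likewise under $\ad b$. Since $a$, $b$ and $\ker u\cap\ker v$ span $W$, it is an ideal of $\LL$. By (\ref{eqn:nil}), $[W_u+W_v,\LL]\subseteq J$, and so $Q(W_u+W_v)\subseteq J$. Applying (\ref{eqn:dim}) to $W_u\cap W_v$ and $J_u\cap J_v$ shows that $\dim(W_u+W_v)\ge\dim J$. Thus $(W_u+W_v,J)$ is a proper normal subextension, and $J=0$.

Now $\ad a$ is nilpotent on $V'$ and is the identity on $V/V'$. So the ideal $\LL^a$ is a line complementary to $V'$.

\medskip
\noindent{\it Step 2. The action of $W$ on $V$ is diagonalizable.}

Write $V=V_1\oplus V_2$ with both summands stable and with $V_1$ a sum of stable lines, as large as possible. Suppose $V_2\ne0$. Then $V_2/[V_2,V_2]\ne0$ by Theorem~\ref{thm:main}, and $V$ acts trivially on it. By Lemma~\ref{lem:diag}, $V_2$ has a stable hyperplane $V_3$. Step 1, applied to $V_1\oplus V_3$, allows us to enlarge $V_1$. So $V_2=0$.

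\medskip
\noindent{\it Step 3. A count of linear factors.}

By Step 2 and (\ref{eqn:factor}), there is a basis in which $q_i=u_i(u_i+\chi_i)$ with $\chi_i\ne0$. The $2n$ linear factors are distinct, since two members of a regular sequence have no common factor. Let $u$ be a factor of $q_i$. The forms $q_j$ with $j\ne i$ define a subextension on $\ker u$. By minimality, a nontrivial combination $\sum_{j\ne i}c_jq_j$ restricts to a square there. So $\sum_{j\ne i}c_j\chi_jq_j$ restricts to zero. By regularity of the subextension, some $\chi_j$ vanishes on $\ker u$, that is, $\chi_j=u$. Thus $2n$ distinct forms occur among $\chi_1,\dots,\chi_n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tower}]
By Proposition~\ref{pro:square}, the derived series $(W^{(i)},V^{(i)})$ reaches zero. Its terms are normal, and $Q$ induces linear isomorphisms
\begin{equation}
\label{eqn:layers}
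W^{(i)}/W^{(i+1)}\to V^{(i)}/V^{(i+1)}.
\end{equation}
Bases adapted to the series and matched by these isomorphisms give the stated form of $q$.

Let $G_i$ be the group of the quadratic map $W/W^{(i)}\to V/V^{(i)}$. Morphisms of quadratic maps lift to morphisms of extensions \cite[Section 2]{PY2}, so there are surjections $G_{i+1}\to G_i$. The kernel of each has squaring map (\ref{eqn:layers}), and hence has the form $(\ZZ/4)^k$. The kernels of the composites $G\to G_i$ form the required series.
\end{proof}

\begin{ex}
Theorem~\ref{thm:tower} already fails for effective maps with $\dim V=\dim W+1$. The five forms $x_i(x_i+x_{i+1})$, $i\in\ZZ/4$, and $x_1x_3$ generate a Bockstein closed ideal and have no common nontrivial zero. No nontrivial combination of them is a square. So $[G,G]=V$, and $G$ has no quotient $\ZZ/4$.
\end{ex}

Finally, we show that the subalgebras of the Lie algebras $V$ are subject to no condition beyond solvability. The construction uses the split extensions of quadratic maps from \cite{PY2}.

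\begin{pro}
\label{pro:everysolvable}
A Lie algebra $\fs$ over $\FF_2$ embeds in the Lie algebra $V$ of some Bockstein closed $2$-power exact map if and only if $\fs$ is solvable.
\end{pro}

\begin{proof}
Necessity is part of Theorem~\ref{thm:main}. Let $\fs\ne0$ be solvable, with a nonzero abelian ideal $D$. By induction, $\fs/D\subseteq V_1$ for a Bockstein closed $2$-power exact map $Q_1:W_1\to V_1$.

Let $I$ be the augmentation ideal of $U(\fs)$. Then $I/DI$ is a finitely generated $U(\fs/D)$-module. The natural map $\fs\to I/DI$ is a derivation, and it is injective on $D$ by the Poincar\'e--Birkhoff--Witt theorem. By Proposition~\ref{pro:PBW}, $I/DI$ embeds in the induced $U(Q_1)$-module, and this module is finitely generated over a central polynomial ring. Krull's intersection theorem therefore provides a finite quotient module $Y$ for which the resulting derivation $d:\fs\to Y$ is still injective on $D$.

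Define $Q:W_1\oplus Y\to V_1\oplus Y$ by $Q(w,y)=(Q_1(w),\,y+wy)$. This map is effective. It is a restriction of $A\mapsto A+A^2$ on the algebra of matrices $\left[\begin{smallmatrix}a&y\\0&0\end{smallmatrix}\right]$ with $a\in U(Q_1)$ and $y\in Y$. So it is Bockstein closed by Lemma~\ref{lem:easy}, and hence $2$-power exact. By Proposition~\ref{pro:Lie}, its Lie algebra $V$ is $V_1\ltimes Y$. The map $x\mapsto(x+D,\,d(x))$ embeds $\fs$ in $V$.
\end{proof}

\end{document}
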